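\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=0.15em,topsep=0.25em,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\bf\Large A short proof for the Tur\'an numbers of\\ $4$-uniform tight even cycles minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Hou, Liu, Zhang and Zhao proved that, for every $k\ge1$ and all large $n$, the largest $n$-vertex $4$-graphs with no tight cycle of length $4k+2$ minus one edge are complete odd-bipartite. They also proved that the full cycle has Tur\'an density $1/2$ when $k\ge2$, with stability. Their proofs use computer-generated flag algebra certificates and hypergraph removal lemmas. We give short proofs of both theorems that use neither. The only external result we need is Erd\H{o}s's theorem on complete partite hypergraphs.
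\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets, called \emph{edges}, of a vertex set $V(H)$. We write $|H|$ for the number of edges. For an $r$-graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$, and the \emph{Tur\'an density} $\pi(F)$ is the limit of $\ex(n,F)/\binom nr$. When $r\ge3$, these quantities are known for few $F$; see the survey~\cite{Kee11}.

There has been recent progress on tight cycles. The \emph{tight cycle} $C_\ell^r$ consists of $\ell$ cyclically ordered vertices, with every $r$ consecutive vertices forming an edge. Deleting one edge from it gives $C_\ell^{r-}$. Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP24} showed that $\pi(C_\ell^3)=2\sqrt3-3$ for all large $\ell$ with $3\nmid\ell$, and Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} extended this to all such $\ell\ge7$. Sankar~\cite{San} showed that $\pi(C_\ell^4)=1/2$ for all large $\ell$ with $4\nmid\ell$.

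The lower bound in Sankar's theorem comes from a parity construction. Given a coloring $\chi\colon V\to\FF_2$, write $\chi(X)\coloneqq\sum_{x\in X}\chi(x)$. The \emph{complete odd-bipartite} $4$-graph defined by $\chi$ is
\[
\BB(\chi)\coloneqq\left\{X\in\tbinom V4\colon \chi(X)=1\right\}.
\]
Let $b(n)$ be the maximum of $|\BB(\chi)|$ over all colorings of an $n$-set. Chen, Hou, Liu, Zhang and Zhao~\cite{CHLZZ} proved the following three theorems. The first covers full cycles of length $10,14,18,\ldots$

\begin{theorem}[\cite{CHLZZ}]\label{thm:full}
For each $k\ge2$ we have $\pi(C_{4k+2}^4)=1/2$. Furthermore, given $\delta>0$, there are $\varepsilon>0$ and $n_0$ such that any $C_{4k+2}^4$-free $4$-graph $H$ with $n\ge n_0$ vertices and at least $(1/2-\varepsilon)\binom n4$ edges satisfies $|H\triangle\BB(\chi)|\le\delta n^4$ for some coloring $\chi$.
\end{theorem}

The second, which is our main subject, is an exact result for cycles minus one edge.

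\begin{theorem}[\cite{CHLZZ}]\label{thm:exact}
Fix $k\ge1$ and let $n$ be sufficiently large. Then $\ex(n,C_{4k+2}^{4-})=b(n)$, and the only $C_{4k+2}^{4-}$-free $4$-graphs attaining this bound are complete odd-bipartite.
\end{theorem}

The third is the matching stability statement. It is stated in~\cite{CHLZZ} for $k=1$, since the other cases follow from Theorem~\ref{thm:full}. We prove it directly for all $k$.

\begin{theorem}[\cite{CHLZZ}]\label{thm:stab}
Given $k\ge1$ and $\delta>0$, there are $\varepsilon>0$ and $n_0$ such that any $C_{4k+2}^{4-}$-free $4$-graph $H$ with $n\ge n_0$ vertices and at least $(1/2-\varepsilon)\binom n4$ edges satisfies $|H\triangle\BB(\chi)|\le\delta n^4$ for some coloring $\chi$.
\end{theorem}

The proofs in~\cite{CHLZZ} rest on two flag algebra certificates checked by computer, and on the ordinary and induced hypergraph removal lemmas. Theorem~\ref{thm:exact} further requires a stability theorem for two-colored $3$-graphs and a potential function argument. We know of no other proof. Here we prove all three theorems without these tools. Our proof of Theorem~\ref{thm:exact} has three steps.
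\begin{enumerate}[label=\textup{(\arabic*)}]
\item A count of perfect matchings on six vertices shows that, for almost all disjoint pairs $P,Q,R$, an even number of the sets $P\cup Q$, $P\cup R$, $Q\cup R$ are edges. Adding five such relations produces the coloring $\chi$.
\item The same count, with one vertex held fixed, shows that every vertex lies in few members of $H\triangle\BB(\chi)$.
\item Every edge of $H$ outside $\BB(\chi)$ contains two incomparable sets that lie in many missing edges. One double count then shows that the missing edges outnumber the extra ones.
\end{enumerate}
Theorem~\ref{thm:full} follows from step (1) and an additional argument for two exceptional six-vertex configurations.

Several ingredients come from earlier work. The construction goes back to Frankl's work~\cite{Fra90} on the expanded triangle $\{1234,3456,1256\}\subseteq C_6^{4-}$, whose Tur\'an number was determined by Keevash and Sudakov~\cite{KS05}. As in~\cite{KS05}, we view edges as unions of two pairs, reduce to large minimum degree, and work with an optimal partition. The appendix of~\cite{CHLZZ} proves the density bound $\pi(C_6^{4-})\le1/2$ by hand. From it we take the graphs $G_S$, the inequality in Lemma~\ref{lem:path}, and the averaging in Lemma~\ref{lem:average}. The inequality is proved there through Chv\'atal's criterion and a case analysis of degree sequences. Our proof is different and also gives the equality condition, which is what makes the certificate unnecessary. The six-vertex images of $C_{10}^4$ that we use are among those listed in~\cite{CHLZZ}, and Claim~\ref{clm:force} adapts the forcing argument of that paper. The passage from parity relations to a coloring is in the spirit of linearity testing~\cite{BLR93} and direct sum testing~\cite{DDGKS17}.

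\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and proves two simple lemmas. Section~\ref{sec:stability} proves Theorems~\ref{thm:full} and~\ref{thm:stab}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and does not depend on Section~\ref{sec:full}. We end with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge1$ is fixed, $m\coloneqq4k+2$, and $H$ is a $4$-graph on a set $V$ of $n$ vertices. For $A\subseteq V$, let $d_H(A)$ be the number of edges containing $A$, and let $\delta_1(H)$ be the minimum vertex degree. The \emph{windows} of a cyclic sequence $y_1,\ldots,y_\ell$ are the sets $W_i\coloneqq\{y_i,y_{i+1},y_{i+2},y_{i+3}\}$, with indices modulo $\ell$. Thus $H$ contains $C_m^{4-}$ exactly when some cyclic sequence of $m$ distinct vertices has at most one window outside $H$.

Asymptotic notation refers to a sequence of $4$-graphs with $n\to\infty$, and \emph{almost all} means all but an $o(1)$ proportion. We call $H$ \emph{dense} if $|H|\ge(1/2-o(1))\binom n4$. To prove a stability statement, it suffices to show that every dense $H$ of the relevant kind satisfies $|H\triangle\BB(\chi)|=o(n^4)$ for some $\chi$.

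\emph{Random vertices} are chosen from $V$ independently and uniformly, so any bounded number of them are distinct with probability $1-O(1/n)$. A \emph{random pair} consists of two random vertices. We put $f(abcd)\coloneqq1$ if $\{a,b,c,d\}\in H$, and $f(abcd)\coloneqq0$ otherwise, including when two of the vertices coincide. For pairs $P=ab$ and $Q=cd$ we write $f(PQ)$ for $f(abcd)$.

If a color class of $\chi$ has size $\alpha n$, then averaging $(-1)^{\chi(a)+\chi(b)+\chi(c)+\chi(d)}$ over random vertices gives
\begin{equation}\label{eq:size}
|\BB(\chi)|=\left(\frac{1-(2\alpha-1)^4}{2}+o(1)\right)\binom n4 .
\end{equation}

\begin{lemma}\label{lem:construction}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\BB(\chi)$ is $C_m^{4-}$-free, and hence $C_m^4$-free.
\item We have $b(n)-b(n-1)\ge\frac12\binom{n-1}3$, and hence $b(n)\ge\frac12\binom n4$.
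\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a cyclic sequence of $m$ vertices, the $2k+1$ windows $W_i$ with $i$ odd cover each vertex twice. Their values $\chi(W_i)$ therefore sum to $0$, so one of them is a non-edge. The same holds for $i$ even, which gives a second non-edge.

(ii) Add a vertex to an optimal coloring of $n-1$ vertices. Its degrees under the two possible colors sum to $\binom{n-1}3$, so one of them is at least $\frac12\binom{n-1}3$. Summing over $n$ gives the second bound.
\end{proof}

We use Erd\H{o}s's theorem in its partite form.

\begin{theorem}[Erd\H{o}s~\cite{Erd64}]\label{thm:erdos}
Fix positive integers $r,t$ and a real $\eta>0$. If $n$ is large, then every set of at least $\eta n^r$ ordered $r$-tuples of distinct elements of an $n$-set contains a product $A_1\times\cdots\times A_r$ of pairwise disjoint $t$-sets.
\end{theorem}

A \emph{closed $10$-walk} in $H$ is a cyclic sequence of ten vertices, not necessarily distinct, all of whose windows are edges. The next lemma uses the standard device of winding several times around one edge.

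\begin{lemma}\label{lem:few}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ is $C_m^{4-}$-free, then, uniformly in $v\in V$, only $o(n^5)$ of the $6$-sets containing $v$ span a copy of $C_6^{4-}$.
\item If $k\ge2$ and $H$ is $C_m^4$-free, then, for each fixed $r$, only $o(n^r)$ of the $r$-subsets of $V$ contain a closed $10$-walk.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $v$ lies in $\eta n^5$ such sets, where $\eta>0$ is fixed and $n$ is large. In a cyclic order of six vertices, two windows avoid $v$. So each of these sets has an order $u_1,\ldots,u_6$ in which $v\in\{u_5,u_6\}$ and all windows are edges, except possibly $W_j$ for one $j\ne1$. There are at most $10n$ choices for $(u_5,u_6,j)$, so one choice occurs with at least $\eta n^4/10$ quadruples $(u_1,\ldots,u_4)$. By Theorem~\ref{thm:erdos}, these quadruples contain a product $A_1\times\cdots\times A_4$ of $k$-sets. List these $4k$ vertices by taking one from $A_1,A_2,A_3,A_4$ in rotation, and then append $u_5,u_6$. The windows avoiding $u_5$ and $u_6$ are edges, and the other five correspond to $W_2,\ldots,W_6$. This gives a copy of $C_m^{4-}$, a contradiction.

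(ii) Otherwise some fixed $r$-vertex $4$-graph $F$ with a closed $10$-walk has $\Omega(n^r)$ copies in $H$. By Theorem~\ref{thm:erdos}, $H$ contains the blowup of $F$ in which every vertex is replaced by $m$ vertices. Repeating four consecutive terms of the walk increases its length by four and creates no new window. Do this $k-2$ times, and use a different vertex of the blowup for each term. This gives a copy of $C_m^4$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:full} and~\ref{thm:stab}}\label{sec:stability}

\subsection{Even \texorpdfstring{$6$}{6}-vertex sets}\label{sec:six}

Let $G$ be a graph on six vertices. A \emph{pairing} is one of the $15$ partitions of its vertices into three pairs. For a pairing $M$, let $t(M)$ be the number of its pairs that are edges of $G$. We call $G$ \emph{even} if $t(M)$ is even for every $M$.

Suppose that $G$ has $e$ edges and $\mu$ unordered pairs of disjoint edges. Each edge lies in three pairings, and two disjoint edges lie in exactly one. Since $t(2-t)=t-2\binom t2$, we may define
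\begin{equation}\label{eq:D}
D(G)\coloneqq\sum_M t(M)\bigl(2-t(M)\bigr)=3e-2\mu .
\end{equation}

For a $6$-set $S\subseteq V$, let $G_S$ be the graph on $S$ in which $xy$ is an edge if and only if $S\setminus\{x,y\}\in H$. We write $D(S)\coloneqq D(G_S)$, and we call $S$ \emph{even} if $G_S$ is even. The pairing $\{P,Q,R\}$ of $S$ has
\begin{equation}\label{eq:t}
t=f(PQ)+f(PR)+f(QR).
\end{equation}
In a cyclic order of $S$, the windows are the complements of the consecutive pairs. Hence $S$ spans a copy of $C_6^{4-}$ if and only if $G_S$ has a Hamilton path.

Both stability theorems will follow from the next proposition.

\begin{proposition}\label{prop:structure}
If almost all $6$-sets are even, then $|H\triangle\BB(\chi)|=o(n^4)$ for some coloring $\chi$.
\end{proposition}

\begin{proof}
Let $a,b,c,d,x,y,z$ be random vertices. We write $\xi\approx\xi'$ if $\xi\equiv\xi'\pmod2$ with probability $1-o(1)$. Put $g(pq)\coloneqq f(pqyz)$. By~\eqref{eq:t} with $R=yz$, we have $f(PQ)\approx g(P)+g(Q)$ for any two disjoint pairs $P,Q$ of the variables $a,b,c,d,x$. In particular,
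\begin{align*}
f(abcd)&\approx g(ab)+g(cd),\\
g(ab)+g(dx)&\approx f(abdx)\approx g(ad)+g(bx),\\
g(cd)+g(ax)&\approx f(acdx)\approx g(ad)+g(cx).
\end{align*}
Adding these relations gives
\[
f(abcd)\approx g(ax)+g(bx)+g(cx)+g(dx).
\]
By averaging, we can fix $x,y,z$ so that this still holds for random $a,b,c,d$. Now take $\chi(w)\coloneqq f(wxyz)$.
\end{proof}

To verify the hypothesis of the proposition, we show that $D$ is locally nonnegative, while its average is at most $o(1)$.

\begin{lemma}\label{lem:path}
If a graph $G$ on six vertices has no Hamilton path, then $D(G)\ge0$, with equality only if $G$ is even.
\end{lemma}

\begin{proof}
If $G$ has no perfect matching, then every $t(M)$ is $0$, $1$ or $2$. So $D(G)$ is the number of pairings with $t(M)=1$, and the lemma follows.

Suppose that $G$ consists of a perfect matching $M$ and $c$ other edges. Each of these $c$ edges joins two members of $M$ and is disjoint from the third. If two of them are disjoint, then they join the same two members of $M$, since otherwise they form a Hamilton path together with $M$. So each of the $c$ edges is disjoint from at most one of the others. Thus $\mu\le3+c+c/2$, and $D(G)=3(3+c)-2\mu\ge3$.
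\end{proof}

Put $s\coloneqq1-2f$. For a pair $P$, let $\sigma(P)\coloneqq\EE_Q\,s(PQ)$, where $Q$ is a random pair. With $t$ as in~\eqref{eq:t}, checking $t=0,1,2,3$ shows that
\begin{equation}\label{eq:signs}
2t(2-t)=s(PQ)+s(PR)+s(QR)-s(PQ)s(PR)-s(PQ)s(QR)-s(PR)s(QR).
\end{equation}

\begin{lemma}\label{lem:average}
Let $S$ be a uniformly random $6$-set and let $P$ be a random pair. If $H$ is dense, then
\[
\tfrac{2}{45}\,\EE\,D(S)+\EE\,\sigma(P)^2\le o(1).
\]
\end{lemma}

\begin{proof}
Average~\eqref{eq:signs} over independent random pairs $P,Q,R$. The left side gives $\frac2{15}\EE\,D(S)+o(1)$. On the right side, each of the first three terms has mean $1-2|H|/\binom n4+o(1)\le o(1)$, and each of the three products has mean $\EE\,\sigma(P)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:minus}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $H$ be dense and $C_m^{4-}$-free. By Lemma~\ref{lem:few}(i), $G_S$ has no Hamilton path for almost all $S$, and for these sets $D(S)\ge0$ by Lemma~\ref{lem:path}. Since $D$ is bounded and integer-valued, Lemma~\ref{lem:average} shows that $D(S)=0$ for almost all $S$, and also that
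\begin{equation}\label{eq:sigma}
\EE\,\sigma(P)^2=o(1).
\end{equation}
By the equality condition in Lemma~\ref{lem:path}, almost all $6$-sets are even. Proposition~\ref{prop:structure} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}\label{sec:full}

For full cycles, $G_S$ may have a Hamilton path, so we need to extend Lemma~\ref{lem:path}. The \emph{double star} is the six-vertex tree with two adjacent vertices of degree three; we call the edge between them its \emph{center}. A graph on six vertices is \emph{admissible} if it contains neither a $6$-cycle nor a double star. Let $\Theta$ consist of two vertices joined by three internally disjoint paths of lengths $2$, $2$ and $3$. Let $\Lambda$ be $K_4$ with a path of length two attached at one vertex.

\begin{lemma}\label{lem:admissible}
Let $G$ be an admissible graph with a Hamilton path. Then $D(G)>0$, or $G\cong\Theta$ and $D(G)=-1$, or $G\cong\Lambda$ and $D(G)=0$.
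\end{lemma}

\begin{proof}
Let $d_1,\ldots,d_6$ be the degrees. Since $\mu=\binom e2-\sum_i\binom{d_i}2$, we have
\[
D(G)=\sum_i d_i^2-e(e-2).
\]
Let $123456$ be the path, and call the other edges \emph{chords}. The chord $16$ creates a $6$-cycle, and $25$ creates a double star. The remaining possible chords fall into the classes $\{13,15,35\}$, $\{24,26,46\}$ and $\{14,36\}$. The following pairs of chords are excluded, as are their images under the reflection $i\mapsto7-i$.
\[
\begin{array}{c|cc|ccccc}
\text{chords}&13,26&14,36&13,15&13,35&15,35&13,46&15,24\\ \hline
\text{$6$-cycle}&134562&123654&&&&&\\
\text{center of a double star}&&&15&35&35&34&45
\end{array}
\]
So $G$ has at most one chord from each class. If it has chords from both of the first two classes, then they form one of the pairs $\{13,24\}$, $\{15,26\}$, $\{35,24\}$, $\{35,46\}$.

Suppose that $G$ has three chords. By reflection we may assume that $14$ is one of them. Then $321456$ is also a Hamilton path, so we may interchange the labels $1$ and $3$. This turns the last three pairs above into excluded pairs. Hence the chords are $13,14,24$, so $G\cong\Lambda$ and $D(G)=48-48=0$.

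Otherwise $5\le e\le7$. If $e=5$, then $D(G)=3$. If $e=6$, then $G$ is not $2$-regular, so $\sum_i d_i^2>24$ and $D(G)>0$. If $e=7$, then $\sum_i d_i^2\ge36$ and $D(G)>0$, unless the degrees are $3,3,2,2,2,2$. In that case $D(G)=-1$, and the two chords are disjoint and cover $1$ and $6$. The only such pairs that are not excluded are $\{14,26\}$, $\{15,26\}$ and $\{15,36\}$, and each gives $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $k\ge2$, and let $H$ be dense and $C_m^4$-free. We show that almost all $6$-sets are even. Stability then follows from Proposition~\ref{prop:structure}, and the value of the density follows from stability, \eqref{eq:size} and Lemma~\ref{lem:construction}.

If $G_S$ has a $6$-cycle $123456$, then $1,2,3,4,1,2,3,4,5,6$ is a closed $10$-walk. If $G_S$ has a double star with edges $xy,xa,xb,yc,yd$, then $abcd,ybcd,yacd,xabd,xabc\in H$, and so $a,c,b,d,y,c,a,d,b,x$ is a closed $10$-walk. By Lemma~\ref{lem:few}(ii), almost all $G_S$ are therefore admissible.

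Let $N(G)$ be the number of $6$-sets $S$ with $G_S\cong G$, and let $D^+$ be the sum of all the positive values $D(S)$. Lemmas~\ref{lem:path}, \ref{lem:average} and~\ref{lem:admissible} give
\begin{equation}\label{eq:Dplus}
D^+\le N(\Theta)+o(n^6).
\end{equation}
Let $K$ be the graph $K_{2,3}$ together with an isolated vertex. Then $D(K)=6$, so $6N(K)\le D^+$.

\begin{claim}\label{clm:theta}
We have $N(\Theta)\le3N(K)+o(n^6)$.
\end{claim}

\begin{proof}
For a $4$-set $X$, call $u,v\notin X$ \emph{partners over $X$} if $G_{X\cup\{u,v\}}$ is a copy of $\Theta$ in which $u$ and $v$ have degree three. We can then write $X=\{a,b,c,d\}$ so that the edges of $H$ inside $X\cup\{u,v\}$ are exactly
\begin{equation}\label{eq:theta}
vabc,\ vacd,\ vbcd,\qquad uabd,\ uacd,\ ubcd,\qquad uvab.
\end{equation}
The edges inside $X\cup\{v\}$ are the three $4$-sets containing $v$ and $c$. So $c$ is determined by $X$ and $v$, and we call it the \emph{type} of $v$. The partner $u$ has type $d\ne c$.

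Fix $\eta>0$. Let $U(X,c)$ be the set of vertices of type $c$ that have at least $\eta n$ partners over $X$. Then
\[
N(\Theta)\le\eta n^6+\sum_X\sum_{\{c,d\}\subseteq X}|U(X,c)|\,|U(X,d)|
\le\eta n^6+3\sum_X\sum_{c\in X}\binom{|U(X,c)|}2+O(n^5),
\]
where we used $pq\le(p^2+q^2)/2$. Since $\eta$ is arbitrary, it suffices to show that there are at most $N(K)+o(n^6)$ triples $(X,c,\{v,w\})$ with distinct $v,w\in U(X,c)$.

For such a triple, both $v$ and $w$ have neighborhood $X\setminus\{c\}$ in $G\coloneqq G_{X\cup\{v,w\}}$. If $c$ has a neighbor $p$ in $G$, then $pv$ is the center of a double star. This happens for $o(n^6)$ triples.

If $G$ has an edge inside $X\setminus\{c\}$, then $vwcq\in H$ for some $q\in X\setminus\{c\}$. Let $u$ be any partner of $v$; it differs from $w$ because their types differ. Label $X$ as in~\eqref{eq:theta}, interchanging $a$ and $b$ if necessary so that $q\ne b$. Then
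\[
u,\ a,\ b,\ v,\ c,\ q,\ w,\ b,\ c,\ d
\]
is a closed $10$-walk in the $7$-set $X\cup\{u,v,w\}$. There are at least $\eta n$ choices for $u$, and each $7$-set arises in $O(1)$ ways. By Lemma~\ref{lem:few}(ii), this case also occurs for only $o(n^6)$ triples.

For every other triple we have $G\cong K$, and then the $6$-set determines the triple.
\end{proof}

By~\eqref{eq:Dplus} and the claim, $D^+\le D^+/2+o(n^6)$. Hence both $D^+$ and $N(\Theta)$ are $o(n^6)$.

It remains to bound $N(\Lambda)$. For $X\in H$, let $Z(X)$ be the set of vertices $z\notin X$ such that $X$ is the only edge inside $X\cup\{z\}$. For distinct $z,z'\in Z(X)$, the pair $zz'$ is an isolated edge of $G\coloneqq G_{X\cup\{z,z'\}}$. If $G$ has $e'$ other edges, then $\mu\le e'+e'/2$, so $D(G)\ge3$ by~\eqref{eq:D}. It follows that
\[
\sum_{X\in H}\binom{|Z(X)|}2=O(D^+)=o(n^6),
\]
and the Cauchy--Schwarz inequality gives $\sum_X|Z(X)|=o(n^5)$. If $G_S\cong\Lambda$, then $G_S$ has a vertex $w$ with a unique neighbor $z$, and $z\in Z(S\setminus\{w,z\})$. Thus $N(\Lambda)\le n\sum_X|Z(X)|=o(n^6)$.

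We have shown that, for almost all $S$, the graph $G_S$ is admissible, has $D(G_S)\le0$, and is neither $\Theta$ nor $\Lambda$. Such a graph is even by Lemmas~\ref{lem:admissible} and~\ref{lem:path}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Given $H$ and a coloring $\chi$, the sets of \emph{bad} edges and \emph{missing} edges are
\[
\cB\coloneqq H\setminus\BB(\chi)\qquad\text{and}\qquad\cM\coloneqq\BB(\chi)\setminus H.
\]
We first show that every vertex lies in few of these. We then deduce that $|\cB|\le|\cM|/2$.

\subsection{Stability at every vertex}

\begin{lemma}\label{lem:vertex}
Let $H$ be $C_m^{4-}$-free with $\delta_1(H)\ge\frac12\binom{n-1}3$, and let $\chi$ minimize $|H\triangle\BB(\chi)|$. Then $H\triangle\BB(\chi)$ has maximum vertex degree $o(n^3)$.
\end{lemma}

\begin{proof}
Since $H$ is dense, Section~\ref{sec:minus} gives~\eqref{eq:sigma} and $|H\triangle\BB(\chi)|=o(n^4)$. Let $v$ be a vertex of maximum degree in $H\triangle\BB(\chi)$.

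We average~\eqref{eq:signs} again, now with $P=vx$ for a random vertex $x$, and with random pairs $Q,R$. By the degree condition, each of $s(PQ)$, $s(PR)$ and $s(QR)$ has mean at most $o(1)$. The product $s(PQ)s(PR)$ has mean $\EE_x\,\sigma(vx)^2\ge0$. By~\eqref{eq:sigma},
\[
\bigl|\EE\,s(PQ)s(QR)\bigr|=\bigl|\EE\,s(PQ)\sigma(Q)\bigr|\le\EE\,|\sigma(Q)|=o(1),
\]
and the same holds for $s(PR)s(QR)$. So the mean of $D(S)$ over the $6$-sets $S$ containing $v$ is at most $o(1)$. By Lemmas~\ref{lem:few}(i) and~\ref{lem:path}, almost all of these sets are even.

Let $h$ be the indicator of $H\triangle\BB(\chi)$, so that $h(X)\equiv f(X)+\chi(X)\pmod2$ for every $4$-set $X$. For each pairing $\{P,Q,R\}$ of an even $6$-set, the sum $h(PQ)+h(PR)+h(QR)$ is even, because each color is counted twice. Let $x,y,z,a,b,c,d$ be random vertices, and use $\approx$ as in the proof of Proposition~\ref{prop:structure}. The pairings $\{vx,yz,ab\}$ and $\{va,xb,cd\}$ give
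\[
h(vxyz)+h(vxab)\approx h(yzab)\approx0
\qquad\text{and}\qquad
h(vxab)+h(vacd)\approx h(xbcd)\approx0.
\]
Hence $h(vxyz)\approx h(vacd)$. These two variables are independent, and each equals $1$ with the same probability $p$, so $2p(1-p)=o(1)$. Recoloring $v$ flips $h$ on exactly the $4$-sets containing $v$, so $p\le1/2$ by the choice of $\chi$. Therefore $p=o(1)$.
\end{proof}

\subsection{Counting bad edges}

\begin{lemma}\label{lem:count}
Let $H$ be $C_m^{4-}$-free. Suppose that both color classes of $\chi$ have at least $n/3$ vertices and that $\cM$ has maximum vertex degree $o(n^3)$. Then $|\cB|\le|\cM|/2$ for all large $n$.
\end{lemma}

\begin{proof}
Put $\varepsilon\coloneqq1/(4000m)$, and let
\[
\varepsilon_3\coloneqq\varepsilon,\qquad\varepsilon_2\coloneqq\varepsilon^3,\qquad\varepsilon_1=\varepsilon_0\coloneqq\varepsilon^9.
\]
Call a set $A$ of at most three vertices \emph{heavy} if $d_\cM(A)\ge\varepsilon_{|A|}n^{4-|A|}$. By the degree assumption, every heavy set has size two or three when $n$ is large.

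\begin{claim}\label{clm:force}
For every $E\in\cB$ and all distinct $a,b\in E$, some heavy subset of $E$ does not contain $\{a,b\}$.
\end{claim}

\begin{proof}
Suppose not. Order $E$ as $y_1,y_2,y_3,y_4$ with $y_1=a$, as follows. If $\chi(a)=\chi(b)$, take $y_3=b$. Otherwise take $y_4=b$ and choose $y_3$ with $\chi(y_3)\ne\chi(a)$, which is possible because $\chi(E)=0$. Write $\chi_i\coloneqq\chi(y_i)$ for $i\le4$, and set
\[
\chi_5\coloneqq\chi_1+1,\qquad\chi_i\coloneqq\chi_{i-4}\quad(6\le i\le m).
\]
For $5\le i\le m$, choose $y_i$ independently and uniformly from the vertices of color $\chi_i$.

Call a window of $y_1,\ldots,y_m$ \emph{odd} or \emph{even} according to the sum of its four colors. The window $W_2$ is odd, and by periodicity so are $W_3,\ldots,W_{m-3}$. Since $(\chi_{m-2},\chi_{m-1},\chi_m)=(\chi_4,\chi_1+1,\chi_2)$, the color sums of $W_{m-2}$, $W_{m-1}$ and $W_m$ are
\[
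\chi_1+\chi_3+1,\qquad1,\qquad\chi_1+\chi_3,
\]
respectively. So there is exactly one even window besides $W_1=E$: it is $W_m$ if $b=y_3$, and $W_{m-2}$ if $b=y_4$. Positions $1$ and $3$ lie together only in $W_1$ and $W_m$. Positions $1$ and $4$ lie together only in $W_1$ and, when $m=6$, in $W_{m-2}$. Hence no odd window uses the positions of both $a$ and $b$.

Consider an odd window, and let $A\subseteq E$ be the set of its entries in positions $1,\ldots,4$. By assumption $A$ is not heavy. So this window belongs to $\cM$ with probability at most
\[
\frac{4!\,d_\cM(A)}{(n/3)^{4-|A|}}\le24\cdot81\,\varepsilon<\frac1{2m}.
\]
Thus, with probability at least $1/2-O(1/n)$, the vertices $y_i$ are distinct and all odd windows are edges of $H$. These windows form a copy of $C_m^{4-}$ together with $E$, a contradiction.
\end{proof}

By the claim, each $E\in\cB$ has a heavy subset. Assign $E$ to a heavy subset $A$ of minimum size. Applying the claim to two vertices of $A$ gives a heavy set $T\subseteq E$ that does not contain $A$. By the minimality of $A$, we have $|T|\ge|A|$, and the proper subset $I\coloneqq A\cap T$ of $A$ is not heavy.

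Fix a heavy set $A$; we count the bad edges assigned to it. There are at most $7$ choices for $I$ and at most $2$ choices for $j\coloneqq|T|$. Each member of $\cM$ has at most six $j$-subsets, so the number of heavy $j$-sets containing $I$ is at most
\[
\frac{6\,d_\cM(I)}{\varepsilon_jn^{4-j}}\le\frac{6\,\varepsilon_{|I|}}{\varepsilon_j}\,n^{j-|I|}\le6\,\varepsilon_{|A|}^2\,n^{j-|I|}.
\]
Here we used $\varepsilon_{|I|}\le\varepsilon_{|A|}^3$ and $\varepsilon_j\ge\varepsilon_{|A|}$. Given $T$, there are at most $n^{4-|A\cup T|}=n^{4-|A|-j+|I|}$ choices for $E$. So the number of bad edges assigned to $A$ is at most
\[
84\,\varepsilon_{|A|}^2\,n^{4-|A|}\le84\,\varepsilon\,d_\cM(A).
\]
Each missing edge has ten subsets of size two or three. Summing over $A$ gives $|\cB|\le840\,\varepsilon|\cM|\le|\cM|/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
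Let $H$ be a $C_m^{4-}$-free $4$-graph with $\ex(n,C_m^{4-})$ edges. By Lemma~\ref{lem:construction}(i), the integer $\gamma(n)\coloneqq\ex(n,C_m^{4-})-b(n)$ is nonnegative.

Suppose first that $\delta_1(H)\ge\frac12\binom{n-1}3$, and choose $\chi$ as in Lemma~\ref{lem:vertex}. Then $\BB(\chi)$ is dense, so by~\eqref{eq:size} both color classes have size $(1/2+o(1))n$. For large $n$, Lemmas~\ref{lem:vertex} and~\ref{lem:count} give
\[
b(n)\le|H|=|\BB(\chi)|-|\cM|+|\cB|\le b(n)-|\cM|/2.
\]
So $\cM$ is empty, and hence so is $\cB$. Thus $H=\BB(\chi)$ and $\gamma(n)=0$.

Otherwise, by Lemma~\ref{lem:construction}(ii), some vertex has degree less than $b(n)-b(n-1)$. Deleting it shows that $\gamma(n-1)>\gamma(n)$.

In both cases $\gamma(n)\le\gamma(n-1)$ for large $n$. A non-increasing sequence of nonnegative integers is eventually constant, so the second case occurs for only finitely many $n$. For all larger $n$, every extremal $4$-graph falls under the first case, and is therefore complete odd-bipartite with $b(n)$ edges.
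\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The expanded triangle is a subgraph of $C_6^{4-}$ and does not occur in any $\BB(\chi)$. So the case $k=1$ of our argument also reproves the $4$-uniform case of the theorem of Keevash and Sudakov~\cite{KS05}. In that case Lemma~\ref{lem:few}(i) is trivial, and no external result is used.

Our method does not determine $\pi(C_6^4)$, which is known to lie between $1/2$ and $0.585$~\cite{CHLZZ}. Forbidding $C_6^4$ excludes $6$-cycles from the graphs $G_S$, but it does not exclude double stars. Further graphs with negative weight then appear; for example, $K_5$ with a pendant edge has $D=-9$.

\end{document}
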